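\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\GPL}{\mathsf{G/PL}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Recovering the topology of compact groups from their homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Lie group which is simply connected, or simple, is known to be determined by its homotopy type. In general one can only hope to recover the underlying manifold. We prove that homotopy equivalent compact connected Lie groups are PL homeomorphic whenever the torsion of their fundamental group has squarefree order, and we draw the consequence for definably compact groups in o-minimal structures. For any fundamental group, homotopy equivalent groups become diffeomorphic after multiplication by a simply connected one. An example shows that simply connected factors cannot be cancelled, even up to homotopy.
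\end{abstract}
\maketitle

\section{Introduction}

\noindent By a theorem of Borel~\cite{Bo}, a compact connected Lie group is, as a manifold, the product of its derived subgroup and a torus. Mamino~\cite{Ma} obtained the corresponding splitting for definably compact groups in o-minimal expansions of real closed fields, and Baro and Berarducci~\cite{BaBe} proved that the Abelian factor is definably homeomorphic to a torus if its dimension is not four. The other factor is a compact semisimple Lie group read in a real closed field. Thus the topological classification of these groups leads back to a classical question: when are two compact Lie groups homeomorphic? In particular, is it enough that they be homotopy equivalent? We give a positive answer for a class of groups in which the number and the type of the simple factors are unrestricted. Namely, \emph{two homotopy equivalent compact connected Lie groups are PL homeomorphic, provided that the torsion subgroup of their fundamental group has squarefree order} (Theorem~\ref{main}). The definable version is Corollary~\ref{definable}.

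Homotopy equivalent compact Lie groups are isomorphic if they are simply connected, by Scheerer~\cite{Sc} (see also~\cite{HK}), or if they are simple, by Baum and Browder~\cite{BB}. Beyond these cases the group is not determined: $\SO(4)$ is diffeomorphic to $\SU(2)\times\SO(3)$, and Popov~\cite{Po} has a method for producing non-isomorphic semisimple groups with the same underlying variety. We know of no earlier result recovering the manifold in a setting where the group cannot be recovered.

Without any hypothesis on the fundamental group, we prove that homotopy equivalent groups become diffeomorphic after multiplication by the universal cover of their derived subgroup (Theorem~\ref{stable}). This does not reduce the problem to a cancellation law. Example~\ref{example} gives arbitrarily large families of pairwise homotopy inequivalent Lie groups which become diffeomorphic after multiplication by one special unitary group. We leave two questions open: whether the squarefree hypothesis can be dropped from Theorem~\ref{main}, and whether its conclusion always holds in the smooth category.

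The obvious plan would be to deform a given homotopy equivalence into a homeomorphism by surgery. However, we have no control on the normal invariant of an arbitrary equivalence. So we keep from the given map only some congruences on its determinants in rational cohomology, and we build a second equivalence out of group operations, unstable Adams operations, and maps factoring through spheres. A map of this kind has a Jacobian matrix in K-theory, whose determinant is the odd part of the normal invariant. The construction can be arranged so that this determinant is one, and so that the map is $2$-adically close to the identity. The use of determinants to pass from local to global equivalences comes from Zabrodsky's work on the genus~\cite{Za}, the Krull--Schmidt argument in Lemma~\ref{necessary} is in the spirit of Wilkerson~\cite{Wi}, and Theorem~\ref{stable} is an instance of the pullback trick of Hilton and Roitberg~\cite{HR}.

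\subsection*{Conventions and notations}
Throughout, $K=K_1\times\dots\times K_r$ is a compact simply connected Lie group with simple factors $K_i$ and centre $Z=Z_1\times\dots\times Z_r$, and $\Gamma$ is a finite Abelian group. We write $\Hom(\Gamma,Z)$ additively. For $\rho=(\rho_i)_i$ in it, $K^\rho$ is the space $K$ on which $\gamma\in\Gamma$ acts as multiplication by $\rho(\gamma)$. If $\rho$ is injective, we put $G_\rho=K/\rho(\Gamma)$. For injective $\rho,\rho'$, an \emph{equivalence} $K^\rho\to K^{\rho'}$ is an equivariant map inducing a homotopy equivalence $G_\rho\to G_{\rho'}$; it has an equivariant homotopy inverse. The product $ff'$ of two maps into a group is taken pointwise. Complex K-theory is denoted by $\KU$ and the $p$-adic integers by $\Z_p$. Lie groups carry the PL structure given by smooth triangulations.

\section{Shears}

\noindent In this section we go as far as elementary diffeomorphisms allow. They suffice for the stable theorem, and they put the unstable problem in a normal form.

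\begin{fact}[\cite{Bo}, Proposition~3.1; \cite{Sc}]\label{classical}
A compact connected Lie group is diffeomorphic to the product of its derived subgroup and a torus. Homotopy equivalent simply connected compact Lie groups are isomorphic.
\end{fact}

\begin{observation}\label{reduction}
Let $G$ and $H$ be homotopy equivalent compact connected Lie groups, and let $\Gamma$ be the torsion subgroup of $\pi_1(G)$. The tori given by Fact~\ref{classical} have the same dimension. Passing to the covers corresponding to $\Gamma$, we see that the derived subgroups are homotopy equivalent. Hence they are of the form $G_\rho$ and $G_{\rho'}$ for one and the same $K$, and there is an equivalence $K^\rho\to K^{\rho'}$.
\end{observation}

\begin{lemma}\label{shear}
Let $\sigma\in\Hom(\Gamma,Z_i)$. If there is an equivariant map $s\colon\prod_{l\ne i}K_l^{\rho_l}\to K_i^\sigma$, then $K^\rho$ and $K^{\rho+\sigma}$ are equivariantly diffeomorphic. If $\sigma$ factors through the Sylow subgroup $\Gamma_p$, it is enough that $s$ be $\Gamma_p$-equivariant.
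\end{lemma}
\begin{proof}
We may assume that $s$ is smooth. The diffeomorphism, which we call a \emph{shear}, multiplies the coordinate $x_i$ by $s((x_l)_{l\neq i})$. For the last assertion replace $s(x)$ by $s(x^N)$, where $N\equiv1$ modulo $|\Gamma_p|$ and $N\equiv0$ modulo the index of $\Gamma_p$.
\end{proof}

\begin{theorem}\label{stable}
Let $G$ and $H$ be homotopy equivalent compact connected Lie groups, and let $K$ be the universal cover of $[G,G]$. Then $G\times K$ is diffeomorphic to $H\times K$.
\end{theorem}
\begin{proof}
By Observation~\ref{reduction} we may take $G=G_\rho$ and $H=G_{\rho'}$, with a smooth equivariant map $f\colon K^\rho\to K^{\rho'}$. Then $(x,y)\mapsto(x,yf(x))$ is an equivariant diffeomorphism $K^\rho\times K^0\to K^\rho\times K^{\rho'}$. A map in the opposite direction identifies the latter space with $K^0\times K^{\rho'}$. Now divide by $\Gamma$.
\end{proof}

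The next lemma is our tool for producing shears.

\begin{lemma}\label{removal}
Let $\Gamma$ have prime order $p$, and suppose $\rho_i\ne0$. Assume that there is an invariant map $a\colon K^\rho\to K_i$ whose restriction to $K_i$ has degree prime to $p$. Then there is an equivariant map from $X=\prod_{l\ne i}K_l^{\rho_l}$ to $K_i^{\rho_i}$.
\end{lemma}
\begin{proof}
Let $Y$ be a finite free $\Gamma$-complex with an equivariant map $u\colon Y\to X$. It suffices to construct an equivariant map $Y\to K_i^{\rho_i}$. Indeed, if $\Gamma$ acted trivially on $X$, then $Y$ could be a sphere of any odd dimension, against the Borsuk--Ulam theorem. So the action is free, and we can take $Y=X$.

The restriction $e=a|K_i$ is injective, hence bijective, on mod $p$ cohomology. Therefore $e_*$ is bijective on $\pi_m(K_i)/p$ for each $m$. Write generators of $\pi_m(K_i)$ as elements of $e_*\pi_m+p\pi_m$ and take a determinant. This gives a polynomial $q=\sum q_\nu t^\nu\in\Z[t]$ with $q(e_*)=0$ on $\pi_m(K_i)$ and $q_0\equiv1\pmod p$. Given an equivariant map $s$ on the $m$-skeleton of $Y$, put
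\[
s'(y)=s(y)^{q_0}\prod_{\nu\ge1}\Bigl(e^{\circ(\nu-1)}\bigl(a(u(y),s(y))\bigr)\Bigr)^{q_\nu}.
\]
This map is again equivariant. On the boundary of an $(m+1)$-cell $u$ is null-homotopic, so the class of $s'$ there is $q(e_*)$ applied to the class of $s$, which is zero. Thus $s'$ extends equivariantly to the $(m+1)$-skeleton, and we conclude by induction.
\end{proof}

From now on $\Gamma$ has squarefree order, and $\rho,\rho'$ are injective.

\begin{definition}
For $p$ dividing $|\Gamma|$, let $S_p(\rho)$ be the set of those $i$ with $\rho_i|\Gamma_p\ne0$. We call $\rho$ \emph{reduced} if for no $p$ and no $i\in S_p(\rho)$ is there a $\Gamma_p$-equivariant map $\prod_{l\ne i}K_l^{\rho_l}\to K_i^{\rho_i}$. Given $k_{i,p}\in\F_p^\times$, the \emph{multiple} $k\rho$ is the homomorphism whose $i$-th component on $\Gamma_p$ is $k_{i,p}\rho_i$.
\end{definition}

\begin{lemma}\label{normal}
Suppose that there is an equivalence $K^\rho\to K^{\rho'}$. After shears and automorphisms of $K$, we may assume that $\rho$ is reduced and that $\rho'$ is a multiple of $\rho$.
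\end{lemma}
\begin{proof}
If the definition of reduced fails at $(p,i)$, a shear removes $i$ from $S_p$ and changes nothing else. So we may suppose that both $\rho$ and $\rho'$ are reduced. Let $f=(f_i)_i$ be the equivalence. We work with one prime $p$ at a time, and write $S=S_p(\rho)$ and $S'=S_p(\rho')$.

First let $i\in S\cap S'$. The $p$-torsion of $Z_i$ is cyclic, so that $\rho'_i$ is a multiple of $\rho_i$ on $\Gamma_p$, unless $p=2$ and $K_i=\Spin(4m)$. In that case the central involutions are $-1$ and $\pm e_1\cdots e_{4m}$, in Clifford notation. The last two are exchanged by an automorphism, and all three are permuted transitively if $m=2$. We show that nothing else can occur. By symmetry, suppose that $m\ge3$ and that the generator of $\Gamma_2$ is sent to $-1$ by $\rho_i$ and to $\pm e_1\cdots e_{4m}$ by $\rho_i'$. The map
\[
h(x)=\bigl(f_i(x)e_1f_i(x)^{-1}\bigr)e_1\in\Spin(4m)
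\]
changes sign under $\Gamma_2$ and factors through $S^{4m-1}$. Hence $x\mapsto x_ih(x)^{-1}$ is $\Gamma_2$-invariant. Its degree on $K_i$ is its determinant on rational homotopy, which is $1-t$, where $t$ is the degree of the composite $S^{4m-1}\to K_i\to S^{4m-1}$. The multiplication of $K_i$ gives a map $S^{4m-1}\times S^{4m-1}\to S^{4m-1}$ of bidegree $(t,t)$, so $t$ is even by Adams' theorem on the Hopf invariant~\cite{Ad}. By Lemma~\ref{removal}, $\rho$ is not reduced, a contradiction.

Next let $i\in S\setminus S'$. Restrict the $i$-th coordinate of an inverse equivalence to the $\Gamma_p$-invariant subspace $x_i=1$ of $K^{\rho'}$. This gives a shear after which $\rho'_i=\rho_i$ on $\Gamma_p$. So we may assume $S\subset S'$.

Finally let $i\in S'\setminus S$. Raising the coordinates in $S$ to suitable powers, and setting the others to $1$, gives a $\Gamma_p$-equivariant map $K^{\rho'}\to K^\rho$ which does not depend on $x_i$. Composing it with $y\mapsto f_i(y)^{-1}$, we get a shear which removes $i$ from $S'$.
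\end{proof}

\section{Linear maps}

\noindent Here we single out a class of self-maps of $K$ whose effect on K-theory is described by a matrix. A representation $V$ of $K$, viewed as a map to a unitary group, defines a class $\beta(V)\in\KU^{-1}(K)$.

\begin{fact}[\cite{Ho}]
The ring $\KU^*(K)$ is the exterior algebra on its group $P$ of primitive elements. This group is free on the classes $\beta(V)$ of the fundamental representations, and $\beta(V\otimes W)=\dim(W)\beta(V)+\dim(V)\beta(W)$.
\end{fact}

The Chern character identifies $P\otimes\Q$ with the primitive part of $H^*(K;\Q)$. We say that degree $2j-1$ has \emph{weight}~$j$. The Adams operation $\psi^a$ multiplies weight $j$ by $a^j$, and duality of representations multiplies it by $(-1)^j$. With $\theta_a=\psi^a/a$, Newton's identities give
\begin{equation}\label{newton}
\beta(\Lambda^lV)=\sum_{a=1}^l(-1)^{a-1}\binom{\dim V}{l-a}\theta_a\beta(V).
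\end{equation}

Let $E$ be the ring of weight preserving endomorphisms of $P$. A map $f\colon K\to K$ acts on the indecomposables of $\KU^*(K)$, which we identify with $P$, by an element $f^*\in E$. We have $(ff')^*=f^*+f'^*$ and $\deg f=\det f^*$. Since $K$ is a simply connected closed manifold, $f$ is a homotopy equivalence if and only if this degree is $\pm1$.

A character $\chi$ of $Z$ defines the line bundle $(K\times\mathbb C)/Z$ over $K/Z$. This gives a ring map from the representation ring $R(Z)$ to $\KU^0(K/Z)$.

\begin{definition}
Let $f\colon K\to K$ satisfy $f(1)=1$ and $f(zx)=\phi(z)f(x)$ for $z\in Z$, where $\phi\in\End(Z)$. Define
\[
Df\colon(K/Z)\times K\to K,\qquad Df(x,y)=f(x)^{-1}f(xy).
\]
We say that $f$ is \emph{linear}, with \emph{exponent} $\phi$ and \emph{matrix} $A\in R(Z)\otimes\End(P)$, if $(Df)^*b=Ab$ in $\KU^{-1}((K/Z)\times K)$ for all $b\in P$. The matrix is \emph{constant} if it lies in $\End(P)$.
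\end{definition}

Setting $x=1$ shows that the augmentation of $A$ is $f^*$. Let $T_\phi$ be the diagonal matrix which multiplies $\beta(V)$, for $V$ fundamental with central character $\chi_V$, by $\chi_V\circ\phi$.

\begin{lemma}\label{calculus}
Let $f$ and $f'$ be linear, with exponents and matrices $(\phi,A)$ and $(\phi',A')$. Then the product $ff'$, the composite $f'\circ f$ and the inversion $x\mapsto x^{-1}$ are linear, with exponents and matrices
\[
(\phi+\phi',\ AT_{\phi'}+A'),\qquad(\phi'\phi,\ A\cdot\phi^*A'),\qquad(-1,\ -T_{-1}).
\]
In particular, for $N>0$, the matrix of $x\mapsto x^N$ is $\sum_{l=0}^{N-1}T_1^l$.
\end{lemma}
\begin{proof}
For $V$ irreducible, the operators $V(x)^{-1}$ trivialize the bundle $\chi_V\otimes V$ over $K/Z$, and they turn its automorphism $1\otimes V(y)$ into $V(x^{-1}yx)$. Hence $(x,y)\mapsto x^{-1}yx$ pulls $\beta(V)$ back to $\chi_V\beta(V)$. Now use the primitivity of $\beta(V)$ and the identities
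\begin{align*}
D(ff')(x,y)&=f'(x)^{-1}Df(x,y)f'(x)\cdot Df'(x,y),\\
D(f'\circ f)(x,y)&=Df'\bigl(f(x),Df(x,y)\bigr).
\end{align*}
For the inversion, $Df(x,y)=xy^{-1}x^{-1}$.
\end{proof}

\begin{lemma}\label{supply}
\textup{(i)} If $m$ is prime to the order of the Weyl group, there is a linear map $\Psi_{i,m}\colon K\to K_i\to K_i\subset K$ whose exponent on $Z_i$ is $m$, and whose matrix is constant, equal to $\psi^m$ on the summand of $P$ coming from $K_i$ and to zero on the others.

\textup{(ii)} There is an integer $N_0>0$ such that every element of $N_0E$ is the constant matrix of a linear map of exponent zero.
\end{lemma}
\begin{proof}
(i) There is an unstable Adams operation on $B(K_i/Z_i)$, that is, a self-map which extends the $m$-th power map of a maximal torus (see~\cite{JMO}). Looping it, we get an H-map of $K_i/Z_i$ which multiplies $\pi_1$ by $m$ and weight $j$ by $m^j$. Let $\Psi$ be its based lift to $K_i$. The H-map property says that $D\Psi$ is homotopic to $(x,y)\mapsto\Psi(y)$, and that $\Psi$ preserves primitives.

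(ii) By Serre's theorems, each primitive class in $H^{2j-1}(K/Z;\Q)$ has a non-zero multiple induced by a map to $S^{2j-1}$, and $\pi_{2j-1}(K)\otimes\Q$ is dual to weight $j$. So $E\otimes\Q$ is spanned by the $c^*$, for based composites $c\colon K\to K/Z\to S^{2j-1}\to K$ in which the map to the sphere induces a primitive class. For such a $c$ and $b\in P$, the class $(Dc)^*b-1\otimes c^*b$ vanishes rationally, hence is torsion. Replacing $c$ by a pointwise power multiplies this class by an integer, so we can make it zero for all $b$. Thus the constant matrices of linear maps of exponent zero span $E\otimes\Q$. They form a group by Lemma~\ref{calculus}.
\end{proof}

\section{Admissible multiples}

\noindent We now determine the multiples $k\rho$ for which there is an equivalence $K^\rho\to K^{k\rho}$, and we construct a good equivalence for each of them.

Let $p$ be an odd prime. The Adams operations split $P\otimes\Z_p$ into summands indexed by a factor $K_i$ and by the class $c$ of the weight modulo $p-1$. Let $\pi_{i,c}\in E\otimes\Z_p$ be the projections, and let $M_i$ be the image of $\pi_{i,1}$. Morphisms between these lattices are understood to preserve weights.

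\begin{lemma}\label{local}
Each odd weight occurs at most once in $K_i$. The eigenvalues of an endomorphism of $M_i$ are all congruent modulo $p$. If $p$ divides $|Z_i|$, then $M_i\ne0$, and the weights of $M_i$ determine $K_i$ among the simple groups with this property.
\end{lemma}
\begin{proof}
Odd weights occur only in $\SU(n)$, where they are the odd numbers from $3$ to $n$, in $\Spin(4m+2)$, where there is only $2m+1$, and in $E_6$, where they are $5$ and $9$. In these three cases, every fundamental representation which is not self-dual is, up to duality, an exterior power of a single $V$: the standard one, a half-spin one, or one of dimension $27$. Put $v=\pi_{i,1}\beta(V)$. Since the weights of $M_i$ are odd, \eqref{newton} shows that $M_i$ lies in the $\Z_p$-span of the $\theta_av$. So an endomorphism sends $v$ to some $\sum c_a\theta_av$, and $v$ has a non-zero component in each weight of $M_i$. The eigenvalue in weight $j$ is then $\sum c_aa^{j-1}\equiv\sum_{p\nmid a}c_a\pmod p$.

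If $p$ divides $|Z_i|$, then either $K_i=\SU(pm)$, with weights $p,2p-1,\dots$ up to $pm$, or $p=3$ and $K_i=E_6$. These sets of weights are non-empty and distinct.
\end{proof}

In particular, if $M_i\neq0$, then $\End(M_i)$ is a local ring with residue field $\F_p$.

Let $Z[p]$ be the group of central elements of order dividing $p$. Restricting the exponent and the matrix of a linear map to $Z[p]$, we obtain an element of the compact space
\[
\End(Z[p])\times\bigl(R(Z[p])\otimes\End(P)\otimes\Z_p\bigr).
\]
Let $\mathcal L_p$ be the closure of the set of these elements. It is stable under the operations of Lemma~\ref{calculus}. We identify $\F_p^\times$ with the roots of unity in $\Z_p$.

\begin{lemma}\label{teich}
\textup{(i)} $\mathcal L_p$ contains an element with augmentation $\pi_{i,c}$, whose exponent is the projection on the $i$-th factor if $c=1$, and is zero otherwise.

\textup{(ii)} Let $\lambda_1,\dots,\lambda_r\in\F_p^\times$, and let $B=1+\sum_i(\lambda_i-1)\pi_{i,1}$. Then $\mathcal L_p$ contains an element whose exponent on the $i$-th factor is $\lambda_i$, and whose matrix has augmentation $B$ and determinant in $\Z_p$.
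\end{lemma}
\begin{proof}
Taking limits in Lemma~\ref{supply}(i), we get elements $\Psi_{i,\omega}\in\mathcal L_p$ for $\omega\in\F_p^\times$. By compactness we can form pointwise powers with $p$-adic exponents, the choice of a limit point having no effect on exponent and augmentation. For (i), take the product over $\omega$ of the $\Psi_{i,\omega}$ raised to $\omega^{-c}/(p-1)$.

For (ii), let $\Psi=\prod_i\Psi_{i,\lambda_i}$. It has the required exponent, and its matrix is constant. By (i), there is an $f\in\mathcal L_p$ with the identity as exponent and with augmentation
\[
1+\sum_i\sum_{c\ne1}(\lambda_i^{-c}-1)\pi_{i,c}=B(\Psi^*)^{-1}.
\]
Let $A$ be its matrix. The $p^t$-fold composite of $f$ has the same exponent and augmentation, because the latter has order dividing $p-1$, and it has matrix $A^{p^t}$. The ring $R(Z[p])\otimes\Z_p$ is complete and local, with residue field $\F_p$. So $(\det A)^{p^t}$ converges to a root of unity in $\Z_p$. If $f_\infty$ is a limit point of these composites, then $\Psi\circ f_\infty$ is as required.
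\end{proof}

For odd $j$, let $I_j$ be the set of those $i$ for which $j$ is a weight of $K_i$.

\begin{definition}\label{admissible}
The multiple $k\rho$ is \emph{admissible} if there are signs $\epsilon_1,\dots,\epsilon_r$ and, for each odd prime $p$ dividing $|\Gamma|$, elements $\lambda_{1,p},\dots,\lambda_{r,p}\in\F_p^\times$, such that $\lambda_{i,p}=k_{i,p}$ for $i\in S_p(\rho)$, and
\[
\prod_{i\in I_j}\lambda_{i,p}=\prod_{i\in I_j}\epsilon_i\qquad\text{for all }j\equiv1\pmod{p-1}.
\]
\end{definition}

\begin{lemma}\label{necessary}
If $\rho$ is reduced and there is an equivalence $f\colon K^\rho\to K^{k\rho}$, then $k\rho$ is admissible.
\end{lemma}
\begin{proof}
Let $\delta_j=\pm1$ be the determinant of $f^*$ in weight $j$. Fix an odd prime $p$, and divide the indices $i$ with $M_i\ne0$ into classes $\mathcal C$ according to the isomorphism type of $M_i$. As the rings $\End(M_i)$ are local, the quotient of $\End(\bigoplus M_i)$ by its radical is a product of matrix rings over $\F_p$, one for each class. Let $d_{\mathcal C}\in\F_p^\times$ be the determinant of the corresponding component of $f^*$. Elements of the radical are topologically nilpotent. Hence, for $j\equiv1\pmod{p-1}$, the number $\delta_j$ is congruent to the product of the $d_{\mathcal C}$ over the classes having weight $j$. So any $\lambda_{i,p}$ with $\prod_{i\in\mathcal C}\lambda_{i,p}=d_{\mathcal C}$ for all $\mathcal C$ satisfy $\prod_{i\in I_j}\lambda_{i,p}=\delta_j$. Taking $p=3$, whether or not it divides $|\Gamma|$, we find signs with $\prod_{i\in I_j}\epsilon_i=\delta_j$ for all odd $j$.

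It remains to arrange $\lambda_{i,p}=k_{i,p}$ for $i\in S_p(\rho)$. Two factors indexed by $S_p(\rho)$ cannot be isomorphic, since a power map from one to the other would show that $\rho$ is not reduced. By Lemma~\ref{local}, each class meets $S_p(\rho)$ at most once. If the class of $i$ has another member, we may choose $\lambda_{i,p}$ freely. So assume $\mathcal C=\{i\}$ and, for a contradiction, $d_{\mathcal C}\ne k_{i,p}$.

Lift $k_{i,p}$ to an integer. The map $a_0(x)=f_i(x)x_i^{-k_{i,p}}$ is $\Gamma_p$-invariant, and its restriction to $K_i$ is invertible on $M_i$. Lemma~\ref{teich}(i), applied to $K_i$, gives $e\colon K_i\to K_i$ which commutes with $\Gamma_p$ and has $e^*\equiv\pi_{i,1}\pmod p$. Then
\[
a(x)=e(a_0(x))\cdot x_i\cdot e(x_i)^{-1}
\]
is $\Gamma_p$-invariant. Modulo $p$, its restriction to $K_i$ acts as $a_0$ on $M_i$ and as the identity on the complementary summand. So its degree is prime to $p$, and Lemma~\ref{removal} contradicts the assumption that $\rho$ is reduced.
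\end{proof}

\begin{lemma}\label{construction}
Let $k\rho$ be admissible with all $\epsilon_i=1$. For each sufficiently large $s$, there is a linear equivalence $g\colon K^\rho\to K^{k\rho}$ of degree one, with matrix $A$, such that
\begin{itemize}
\item[(i)] for each odd $p$ dividing $|\Gamma|$, the image of $\det A$ in $\KU^0(K/\rho(\Gamma_p))$ is $1$;
\item[(ii)] $g(x)=x\cdot a(x^{2^s})$ for some based map $a\colon K\to K$.
\end{itemize}
\end{lemma}
\begin{proof}
Here $p$ ranges over the odd primes dividing $|\Gamma|$. For a character $\chi$ of $\Gamma_p$, the element $\chi-1$ is nilpotent in $\KU^0(K/\rho(\Gamma_p))$, and $p(\chi-1)$ is a multiple of $(\chi-1)^2$. So, for $s$ large, $p^s$ kills the image of the augmentation ideal. Put
\[
N=2^s\prod_pp^{s+1},\qquad m=NN_0,
\]
and let $m_p$ be the $p$-part of $m$. Let $B_p$ be the endomorphism of Lemma~\ref{teich}(ii) for the $\lambda_{i,p}$. By admissibility it has determinant one in every weight. Choose a linear map $g_p$ which approximates the element given by that lemma modulo $m_p$, with the same exponent on $Z[p]$. Write $g_p(x)=x\cdot a_p(x)$. Choose $N_p>0$ with $N_p\equiv1\pmod{m_p}$ and $N_p\equiv0\pmod{m/m_p}$, and put
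\[
g_0(x)=x\cdot\prod_pa_p(x^{N_p}).
\]
Then $g_0^*$ is congruent to $B_p$ modulo $m_p$, and to $1$ modulo $m/\prod m_p$. Apply strong approximation~\cite[Theorem~7.12]{PR} to the product of the special linear groups of the weight spaces. It gives $B\in E$, of determinant one in every weight, with $B-g_0^*\in mE$. By Lemma~\ref{supply}(ii) there is a linear map $c$ of exponent zero with constant matrix $(B-g_0^*)/N$. Define
\[
g(x)=g_0(x)\,c(x^N).
\]
This map is linear and $g^*=B$, so it is a homotopy equivalence of degree one. It satisfies (ii), because $2^s$ divides $N$ and all the $N_p$. In particular it commutes with central involutions.

Now restrict exponents and matrices to $Z[p]$, where $T_1^p=1$, and reduce them modulo $p^s$. The power map $x^{N_p}$ then has the same exponent and matrix as the identity, while $x^N$ and the other maps $x^{N_q}$ have exponent and matrix zero. By Lemma~\ref{calculus}, $g$ has the same exponent and matrix as $g_p$. Hence $g$ is equivariant from $K^\rho$ to $K^{k\rho}$, and $\det A$ is congruent to an integer modulo $p^sR(Z[p])$. Since its augmentation is $1$, the element $\det A-1$ is $p^s$ times an element of the augmentation ideal. This proves (i).
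\end{proof}

\section{Compact groups}

\noindent We will show that the map of Lemma~\ref{construction} is homotopic to a PL homeomorphism, and deduce the main theorem. We then show that simply connected factors do not cancel. First we collect what is needed from surgery theory.

Let $g\colon X\to Y$ be a homotopy equivalence of degree one between closed connected oriented PL manifolds of dimension $d\ge6$. Its normal invariant $\nu(g)$ lies in the finitely generated Abelian group $[Y,\GPL]$ and is natural for finite coverings. Since $\GPL$ is an infinite loop space, pulling back to a covering of degree prime to $p$ is injective on the localization of this group at $p$.

\begin{fact}[\cite{MM}, Chapters~4 and~5; \cite{MTW}, Section~2]\label{sullivan}
\textup{(i)} Closed oriented PL manifolds have fundamental classes $\Delta$ in $\KU[1/2]$-homology, which are compatible with products and with the transfer of finite coverings. For odd $p$, the invariant $\nu(g)$ vanishes at $p$ if and only if $g_*\Delta_X=\Delta_Y$ after localization at $p$.

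\textup{(ii)} Suppose that $X$ and $Y$ are smooth and framed, with fundamental classes $[X]$ and $[Y]$ in stable homotopy. Write $g_*[X]=w\cap[Y]$, with $w$ a unit in the stable cohomotopy ring $\pi^0(Y)$. Then $\nu(g)$ is, up to sign, the image of $w$ under the homomorphism $[Y,\mathsf{SG}]\to[Y,\GPL]$.
\end{fact}

\begin{fact}\label{surgery}
Suppose that $\pi_1(Y)$ is finite cyclic, that $g$ is simple, and that $\nu(g)=0$. If $d$ is odd, suppose also that $X$ and $Y$ have the same Atiyah--Singer invariant \textup(the multisignature of a coboundary, modulo the regular representation\textup). Then $g$ is homotopic to a PL homeomorphism.
\end{fact}

This follows from the surgery exact sequence~\cite{Wa} and the known $L$-groups of cyclic groups (\cite{HT}; see also~\cite[Section~2]{MW}). Indeed, $g$ is obtained from the identity by the action of an element of $L^s_{d+1}(\Z[\pi_1Y])$. For $d$ odd, the difference of the Atiyah--Singer invariants is the reduced multisignature of this element. The kernel of the reduced multisignature is $L_{d+1}(\Z)$, which acts trivially in the PL category. For $d$ even, the $L$-group is zero or is generated by the codimension one Arf class. This class is the obstruction of the Kervaire problem times a circle, inserted in $Y\times[0,1]$ along a generator of $\pi_1(Y)$, so it also acts trivially.

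\begin{lemma}\label{jacobian}
Let $g\colon K^\rho\to K^{\rho'}$ be a linear equivalence of degree one with matrix $A$. Let $C$ be a subgroup of $\Gamma$, and let $\bar g$ be the induced map from $X=K/\rho(C)$ to $Y=K/\rho'(C)$. Write $\bar g_*\Delta_X=u\cap\Delta_Y$, with $u$ a unit of $\KU^0(Y)[1/2]$. Then $\bar g^*u=\det A$.
\end{lemma}
\begin{proof}
The quotient of $K\times K$ by the diagonal action of $\rho(C)$ is a covering of $X\times X$. The map $(x,x')\mapsto(x,x^{-1}x')$ identifies it with $X\times K$. The same holds for $Y$, and in these coordinates $g\times g$ induces
\[
F\colon X\times K\to Y\times K,\qquad F(x,y)=(\bar g(x),Dg(x,y)).
\]
Applying the transfer to $(\bar g\times\bar g)_*\Delta_{X\times X}=(u\times u)\cap\Delta_{Y\times Y}$, we get $F_*\Delta_{X\times K}=v\cap\Delta_{Y\times K}$, where $v$ is the pullback of $u\times u$.

Let $s_X$ and $s_Y$ be the sections $y=1$, so that $Fs_X=s_Y\bar g$ and $s_Y^*v=u^2$. Let $\omega\in\KU^*(K)[1/2]$ be Poincar\'e dual to a point, so that $\omega\cap\Delta_{X\times K}=s_{X*}\Delta_X$, and likewise for $Y$. The class $\omega$ annihilates the augmentation ideal, hence lies in the top exterior power of $P$. By linearity, $F^*\omega=(\det A)\,\omega$. Write $\det A=\bar g^*u'$, and compute $F_*(F^*\omega\cap\Delta_{X\times K})$ in two ways. It equals
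\[
\omega\cap F_*\Delta_{X\times K}=s_{Y*}(u^2\cap\Delta_Y),
\]
and it equals
\[
s_{Y*}\bar g_*(\det A\cap\Delta_X)=s_{Y*}(u'u\cap\Delta_Y).
\]
Since $s_{Y*}$ is injective, $u^2=u'u$, and so $u=u'$.
\end{proof}

\begin{lemma}\label{nu}
Suppose $r\ge2$. If $s$ is large enough in Lemma~\ref{construction}, the induced map $G_\rho\to G_{k\rho}$ has trivial normal invariant.
\end{lemma}
\begin{proof}
It suffices to show, for each prime $p$, that the induced map $K/\rho(\Gamma_p)\to K/k\rho(\Gamma_p)$ has trivial normal invariant at $p$. For odd $p$ this follows from Fact~\ref{sullivan}(i), Lemma~\ref{jacobian} and Lemma~\ref{construction}(i). (If $\Gamma_p$ is trivial, the image of $\det A$ is $\deg g=1$.)

For $p=2$ we have a self-map $\bar g$ of $X=K/\rho(\Gamma_2)$, which we give its invariant framing. Write $\bar g_*[X]=w\cap[X]$. The ring $\pi^0(X)$ is the sum of $\Z$ and a finite nilpotent ideal. Choose $t$ such that $2^t$ kills the $2$-primary part of this ideal.

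The squaring map of $K$ is zero on the indecomposables of $H^*(K;\F_2)$, so it is nilpotent on reduced mod $2$ cohomology. Thus the suspension spectrum of its telescope is a $\Z[1/2]$-module, and some iterate of the squaring map is divisible by $2^t$ as a stable self-map of $K$. Squaring factors through $X$. Therefore, for $s$ large, the map $b\colon X\to K$ given by $b(x)=a(x^{2^s})$ is stably congruent to the constant map modulo $2^t$. Now $\bar g$ is the composite
\[
X\xrightarrow{\ \mathrm{diag}\ }X\times X\xrightarrow{\ 1\times b\ }X\times K\xrightarrow{\ \mathrm{mult}\ }X,
\]
whose stable class depends additively on that of $b$. So $\bar g$ is stably congruent to the identity modulo $2^t$, and $w\equiv1\pmod{2^t}$. It follows that $w-1$ has odd additive order, and $w$ has odd multiplicative order. Fact~\ref{sullivan}(ii) concludes the proof.
\end{proof}

\begin{lemma}\label{secondary}
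Suppose $r\ge2$. Every homotopy equivalence $G_\rho\to G_{\rho'}$ is simple. If the dimension is odd, the Atiyah--Singer invariants of both groups vanish.
\end{lemma}
\begin{proof}
Let $\chi$ be a non-trivial character of $\Gamma$, and let $T$ be a maximal torus of $K$. Consider the bundle $T/\rho(\Gamma)\to G_\rho\to K/T$. The local system $\chi$ is non-trivial, hence acyclic, on the fibre. The fibre is a torus of dimension at least two, so its Reidemeister torsion has absolute value one, by the product formula. Applying the sum formula over the cells of $K/T$, we see that the same holds for $G_\rho$, and likewise for $G_{\rho'}$. Since $\Gamma$ is cyclic, the Whitehead torsion of a homotopy equivalence is represented by a unit $\sum a_\gamma\gamma$ of $\Z[\Gamma]$ (see~\cite{Mi}). We have shown that all characters take values of absolute value one on this unit. So $\sum a_\gamma^2=1$, and the torsion is trivial.

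Each $K_i$ contains a subgroup $\SU(2)$ generating $\pi_3(K_i)$. As $\Gamma$ has at most one involution and $r\ge2$, one of these subgroups meets $\rho(\Gamma)$ trivially. Then $\Gamma$ acts freely on the disc bundle $W=K\times_{\SU(2)}D^4$, whose boundary is $K$. The restriction $H^3(K;\Q)\to H^3(\SU(2);\Q)$ is onto, so the rational Euler class of this bundle vanishes. Hence the map $H^*(W,\partial W;\Q)\to H^*(W;\Q)$ is zero, and so is the multisignature of $W$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ and $H$ be homotopy equivalent compact connected Lie groups, and suppose that the torsion subgroup of $\pi_1(G)$ has squarefree order. Then $G$ and $H$ are PL homeomorphic. If that order divides $6$, they are diffeomorphic.

More precisely, for $\rho$ reduced, the following are equivalent:
\begin{itemize}
\item[(a)] there is an equivalence $K^\rho\to K^{k\rho}$;
\item[(b)] the multiple $k\rho$ is admissible;
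\item[(c)] there is an equivariant PL homeomorphism $K^\rho\to K^{k\rho}$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Lemma~\ref{necessary}. Assume (b). Each $K_i$ has an automorphism which inverts a maximal torus, and hence the centre. Applying it to the factors with $\epsilon_i=-1$ replaces $k_{i,p}$ and $\lambda_{i,p}$ by $\epsilon_ik_{i,p}$ and $\epsilon_i\lambda_{i,p}$. So we may assume that all $\epsilon_i=1$. If $r\le1$, admissibility and Lemma~\ref{local} now give $k\rho=\rho$. If $r\ge2$, the dimension is at least $6$. By Lemmas~\ref{nu} and~\ref{secondary} and Fact~\ref{surgery}, the map $G_\rho\to G_{k\rho}$ given by Lemma~\ref{construction} is homotopic to a PL homeomorphism. Lifting it to $K$ gives (c).

The first assertion follows by Observation~\ref{reduction} and Lemma~\ref{normal}. If $|\Gamma|$ divides $6$, every multiple of $\rho$ is obtained from $\rho$ by the automorphisms just used, so Lemma~\ref{normal} already gives a diffeomorphism.
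\end{proof}

\begin{corollary}\label{definable}
Let $G$ and $H$ be definably compact definably connected groups in an o-minimal expansion $\mathcal M$ of a real closed field. Suppose that they are definably homotopy equivalent, and that the torsion subgroup of their o-minimal fundamental group has squarefree order. Then $[G,G]$ and $[H,H]$ are definably homeomorphic. So are $G$ and $H$, provided that the centre of $G$ does not have dimension $4$, or that $\mathcal M$ is a pure field.
\end{corollary}
\begin{proof}
By~\cite{Ma}, $G$ is definably homeomorphic to $[G,G]\times A_G$, where $A_G$ is a definably compact definably connected Abelian group of the dimension of the centre. The same holds for $H$. The groups $A_G$ and $A_H$ are definably homotopy equivalent to tori~\cite[Theorem~3.4]{BMO}. The derived subgroups are semisimple, hence definably isomorphic to semialgebraic groups $G_1,H_1$ defined without parameters~\cite[Section~4]{HPP}. The transfer of homotopy equivalences and homotopy groups~\cite{BaOt} and Observation~\ref{reduction} show that $\dim A_G=\dim A_H$, and that the Lie groups $G_1(\R)$ and $H_1(\R)$ satisfy the hypotheses of Theorem~\ref{main}. So they are PL homeomorphic.

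Each of them is Lie isomorphic to a compact algebraic group of matrices. The isomorphism is semialgebraic, since its graph is a component of the fibre product of the two groups over the adjoint group. A compact algebraic manifold has a semialgebraic smooth triangulation: compose a fine secant approximation of any smooth triangulation~\cite{Mu} with the nearest point retraction. Thus $G_1(\R)$ and $H_1(\R)$ are semialgebraically homeomorphic, and by Tarski's principle this also holds over $\mathcal M$. Finally, under either proviso, $A_G$ and $A_H$ are definably homeomorphic to the same torus by~\cite{BaBe}.
\end{proof}

The following example shows that the factor $K$ in Theorem~\ref{stable} cannot be removed by a general cancellation law. It also shows that admissibility is a real restriction.

\begin{example}\label{example}
Let $p\ge5$ be prime, let $\zeta=e^{2\pi i/p}$, and put $n=p^2+2p$. For $k\in\F_p^\times$ define
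\[
G_k=\bigl(\SU(n)\times\SU(p^2)\bigr)\big/\langle(\zeta,\zeta^k)\rangle.
\]
We claim that \emph{$G_k$ and $G_l$ are homotopy equivalent only if $l=\pm k$, although the groups $G_k\times\SU(p^2)$ are all diffeomorphic, and the groups $G_k\times\SU(p^2+1)$ are all PL homeomorphic.}

Let $\Gamma=\langle\zeta\rangle$, with tautological character $\chi$. We will prove that there is no map in either direction between $\SU(n)$ and $\SU(p^2)$ which commutes with $\Gamma$. Granted this, and using power maps, the homomorphisms defining the $G_k$ are reduced. A homotopy equivalence $G_k\to G_l$ then gives an admissible multiple with coefficients $(a,al/k)$, for some $a$. The weight $p^2+p-1$ occurs in the first factor only, and the weight $p$ in both. So $a=\pm1$ and $l=\pm k$. On two copies of $\SU(p^2)$, shears by power maps take the exponents $(k,0)$ to $(k,l)$ and then to $(0,l)$, which gives the diffeomorphisms. Finally, $\SU(p^2)$ and $\SU(p^2+1)$ have the same weights congruent to $1$ modulo $p-1$. So the choice $\lambda=(1,k,1/k)$ in Definition~\ref{admissible} gives the PL homeomorphisms, by Theorem~\ref{main}.

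An equivariant map $\SU(p^2)\to\SU(n)$ would trivialize the bundle $n\chi$ over $\SU(p^2)/\Gamma$. Its $p$-th Chern class modulo $p$ is $\binom npx^p=2x^p$, where $x=c_1(\chi)$. But $x^p\ne0$. Indeed, in the mod $p$ spectral sequence of $\SU(p^2)\to\SU(p^2)/\Gamma\to B\Gamma$, the generator of weight $j<p^2$ transgresses to $\binom{p^2}{j}x^j=0$.

Now suppose that $h\colon\SU(n)\to\SU(p^2)$ is equivariant. Let $S$ be the unit sphere of $p\chi$, and let $Y=S/\Gamma$. Then $\KU^0(Y)=R(\Gamma)/(1-\chi)^p=\Z\oplus J$, with $pJ=0$. This ring maps onto $\bar R=\Z[\zeta]/(1-\zeta)^p$, in which $p\ne0$ and $p^2=p(\zeta-1)=0$. Since $n\chi$ is stably trivial, hence trivial, over $Y$, there is an equivariant map $\sigma\colon S\to\mathrm U(n)$. Its determinant is null-homotopic on $Y$, so we can take $\sigma$ with values in $\SU(n)$.

Any map $u\colon S\to\mathrm U(d)$ with $u(\zeta v)=\zeta^lu(v)$ defines a class in the equivariant K-theory of the disc relative to $S$. This class is $\mu_uU$, where $U$ is the Thom class and $\mu_u\in R(\Gamma)$ satisfies
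\[
\mu_u(1-\chi)^p=d(\chi^l-1).
\]
The difference of the two pullbacks of $U$ to the cone on $S\times S$ comes from a unique $\iota\in\KU^{-1}((S\times S)/\Gamma)$, and the map $(v,w)\mapsto u(v)^{-1}u(w)$ has class $\mu_u\iota$. We have $\iota^2=0$. As $\iota$ restricts to a generator on the fibres of the first projection to $Y$, it generates a free $\KU^0(Y)$-module.

Let $P$ be the primitives of $\SU(n)$, and let $V$ be its standard representation. The map $(v,w)\mapsto\sigma(v)^{-1}\sigma(w)$ pulls $b\in P$ back to $\mu(b)\iota$, and in $\bar R$
\[
\mu(\beta(\Lambda^lV))=\binom nl\frac{\zeta^l-1}{(1-\zeta)^p}.
\]
By~\eqref{newton}, the $b_a=\theta_a\beta(V)$ for $0<a<n$ form a basis of $P$. Let $\eta$ be the unit $n(\zeta-1)/(1-\zeta)^p$, and let $[a]=(\zeta^a-1)/(\zeta-1)$. Then, in $\bar R$,
\[
\mu(b_a)=\eta\,[a]/a\quad\text{if }p\nmid a,\qquad\mu(b_a)=0\quad\text{if }p\mid a.
\]
To see this, put $\ell=\log\frac{1+\zeta z}{1+z}$, a series with coefficients in $(\zeta-1)\Z_p[\zeta]$. The generating series of the $\mu(\beta(\Lambda^lV))$ is
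\[
\eta(1+z)^n\frac{e^{n\ell}-1}{n(\zeta-1)}\equiv\eta(1+z)^n\frac{\ell}{\zeta-1}\pmod{p(\zeta-1)},
\]
and we compare this with~\eqref{newton}.

Pull back the class of the standard representation of $\SU(p^2)$ along
\[
Y\times\SU(n)\to\SU(p^2),\qquad(v,y)\mapsto h(\sigma(v))^{-1}h(\sigma(v)y).
\]
Modulo terms of degree at least two in $P$, the result is $c=\sum c_ab_a$, with $c_a\in\KU^0(Y)$. Substituting $y=\sigma(v)^{-1}\sigma(w)$ gives $\sum c_a\mu(b_a)=\mu_{h\circ\sigma}$. That is,
\begin{equation}\label{nonzero}
\sum_{p\nmid a}c_a\,[a]/a=p^2/n\ne0\quad\text{in }\bar R.
\end{equation}
Write $c_a=c_a'+c_a''$, with $c'_a\in\Z$ and $c_a''\in J$. Since $[a]$ depends only on $a$ modulo $p$, we contradict~\eqref{nonzero} by showing that $c'_a/a$ and $c''_a/a$ both sum to zero in $\bar R$ over each non-zero residue class.

The group $\SU(p^2)$ has no weight above $p^2$. Hence $\sum c'_aa^j=0$ for $p^2\le j<n$, which is a range of $2p$ consecutive exponents. Modulo $p^2$ the terms with $p\mid a$ vanish, while the others satisfy $(a^{p-1}-1)^2\equiv0$. It follows that $\sum_{p\nmid a}c_a'a^j\equiv0\pmod{p^2}$ for all $j\in\Z$. The indicator function of the class of $a_0$ is $1-(a-a_0)^{p(p-1)}$ modulo $p^2$, so the assertion for $c'$ follows.

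For $c''$, use the standard map $\Sigma\mathbb{CP}^{n-1}\to\SU(n)$ to identify $P$ with $(t-1)\Z[t]/(t-1)^n$. Then $b_a=t^a-1$ and $\psi^m(t^a-1)=m(t^{am}-1)$. For $m=1+p^2$, the operation $\psi^m$ is the identity on $\KU^0(Y)$, and on the primitives of $\SU(p^2)$ modulo $p$. So it fixes $c$ modulo $p$. As $pJ=0$, the polynomial $F(t)=\sum c''_a(t^a-1)$ satisfies
\[
F\bigl(t+t(t-1)^{p^2}\bigr)=F(t^m)\equiv F(t)\pmod{(t-1)^n}.
\]
Since $n\ge p^2+p$, Taylor's formula shows that $tF'(t)$ is divisible by $(t-1)^p=t^p-1$. Thus $ac''_a$, and therefore $c''_a/a$, sums to zero over each non-zero residue class. This contradicts~\eqref{nonzero}, so $h$ does not exist.
\end{example}

\end{document}
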